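\documentclass[11pt,reqno,oneside]{amsart}

\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}[1]{\,\mathrm{d}{#1}}
\newcommand{\agl}[1]{\langle #1\rangle}

\title[Determining a random source and a random potential]
{Determining a random source and a random potential from one realization: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the three-dimensional Schr\"odinger equation whose source and potential are
unknown microlocally isotropic Gaussian fields. Li, Liu and Ma showed that one realization
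of the far-field data determines the rough strengths of both fields. We give a short,
self-contained proof of their two recovery theorems. The Fourier transform of each field
almost surely satisfies a pointwise decay bound, and from this bound one elementary integral
estimate controls all orders of multiple scattering at once. The argument needs neither
separated supports nor independent fields, allows a wider range of rough orders, and gives
the recovery formulae at all frequencies outside a single null set.

\medskip

\noindent{\bf Keywords:}~~inverse scattering, random source and potential,
single realization, Born series, ergodicity

\noindent{\bf 2020 Mathematics Subject Classification:}~~35R30, 35J10, 35R60, 81U40
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Mathematical formulation}

This paper deals with the scattering system
\begin{equation}\label{eq:system}
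\left\{\begin{aligned}
&\big(-\Delta-k^2+q(x,\omega)\big)u=f(x,\omega),\qquad x\in\R^3,\\
&u=\alpha e^{\ii kx\cdot d}+u^{sc},\\
&\lim_{r\to\infty}r\big(\partial_r u^{sc}-\ii k u^{sc}\big)=0,\qquad r=|x|.
\end{aligned}\right.
\end{equation}
Here $k>0$ is the wave number, $d\in\Sph$ is the incident direction, and $\omega$ is a sample
from a complete probability space $(\Omega,\mathcal F,\mathbb P)$. The source $f$ and the
potential $q$ are centred, compactly supported, microlocally isotropic generalized Gaussian
random (m.i.g.r.) distributions. Their covariance operators have principal symbols
$\mu_f(x)|\xi|^{-m_f}$ and $\mu_q(x)|\xi|^{-m_q}$; see Definition~\ref{defn:migr}. The numbers
$-m_f$, $-m_q$ are the \emph{rough orders}, and the functions $\mu_f$, $\mu_q$ are the
\emph{rough strengths}.

The far-field pattern $u^\infty$ is defined by
\[
u^{sc}(x)=\frac{e^{\ii k|x|}}{|x|}\,u^\infty(\hat x,k,d,\omega)+O(|x|^{-2}),
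\qquad \hat x=x/|x|.
\]
The measurement is \emph{passive} when $\alpha=0$, in which case we omit $d$, and
\emph{active} when $\alpha=1$. The inverse problem is to find $\mu_f$ and $\mu_q$ from the
far-field patterns of one sample $\omega$.

\subsection{Statement of the main results}

We shall see in Section~\ref{sec:direct} that, for $m_q>2$ and $m_f>0$, the system
\eqref{eq:system} almost surely has a unique solution for all $k\ge k_0(\omega)$. Only these
wave numbers enter the formulae below.

\begin{thm}\label{thm:source}
Let $m_q>2$ and $0<m_f<m_q+4$, and let $\alpha=0$. Almost surely, for all $\hat x\in\Sph$ and
all $\tau\ge0$,
\begin{equation}\label{eq:rec-f}
\widehat\mu_f(\tau\hat x)=\lim_{K\to+\infty}\frac{4\sqrt{2\pi}}{K}\int_K^{2K}
k^{m_f}\,\overline{u^\infty(\hat x,k,\omega)}\,u^\infty(\hat x,k+\tau,\omega)\dif k .
\end{equation}
In particular, one realization of the passive data determines $\mu_f$, with no knowledge
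of $q$.
\end{thm}

\begin{rem}\label{rem:compare}
Theorem~\ref{thm:source} contains \cite[Theorem 1.1]{LLM}. That result assumes
$2<m_f<4$ and $m_f<5m_q-11$, which force $m_q>13/5$ and hence imply our conditions. It also
assumes that $f$ and $q$ are independent and that a plane separates their supports. It gives
\eqref{eq:rec-f} for $\hat x$ in a hemisphere, and uses
$\widehat\mu_f(\tau\hat x)=\overline{\widehat\mu_f(-\tau\hat x)}$ on the other hemisphere.
The latter identity holds because $\mu_f$ is real, so any closed hemisphere of directions
suffices here too. The same applies to the next theorem.
\end{rem}

\begin{thm}\label{thm:potential}
Let $2<m_q<m_f$, and let $\alpha=1$. Almost surely, for all $\hat x\in\Sph$ and all $\tau\ge0$,
\begin{equation}\label{eq:rec-q}
\widehat\mu_q(\tau\hat x)=\lim_{K\to+\infty}\frac{4\sqrt{2\pi}}{K}\int_K^{2K}
(2k)^{m_q}\,\overline{u^\infty(\hat x,k,-\hat x,\omega)}\,
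u^\infty(\hat x,k+\tfrac\tau2,-\hat x,\omega)\dif k .
\end{equation}
In particular, one realization of the backscattering data determines $\mu_q$, with no
knowledge of $f$.
\end{thm}

\begin{rem}
The hypotheses of \cite[Theorem 1.2]{LLM} are those listed in Remark~\ref{rem:compare}
together with $m_q<m_f$, so Theorem~\ref{thm:potential} covers that result, with one correction.
The formula printed there has the weight $k^{m_q}$ in place of $(2k)^{m_q}$. Since
backscattering samples $\widehat q$ at the point $2k\hat x$, the limit with the printed weight
is $2^{-m_q}\widehat\mu_q(\tau\hat x)$. This known constant has no effect on the uniqueness
statement.
\end{rem}

\subsection{Discussion and relation to earlier work}

The recovery of a rough strength from frequency averages of one realization goes back to
Lassas, P\"aiv\"arinta and Saksman \cite{LPS}. Caro, Helin and Lassas \cite{CHL} treated
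far-field backscattering without a source; their theorem for the full nonlinear problem is
stated for $m_q=3$. Random sources in a homogeneous background are studied in
\cite{LHL,LLWsource}. The work closest to ours is that of Li, Liu and Ma \cite{LLM}, to whom
the problem and the form of the recovery formulae are due. Liu and Ma \cite{LM} removed the
separation condition for a deterministic $C^5$ potential and $2<m_f<3$. We refer to \cite{Ma}
for a survey, to \cite{LLWelastic,LLWY} for elastic and polyharmonic analogues, and to
\cite{WXZ} for stability.

The proof in \cite{LLM} rests on a resolvent estimate in weighted Sobolev spaces and a
multiplication theorem for the rough potential. It estimates the second Born term through an
oscillatory integral in twelve variables, using the separating plane and fractional derivatives
of symbols, and it bounds the later terms by a different argument. The ergodic limit and all
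Born terms generated by the incident wave are taken from \cite{CHL}.

We use none of these results. Our observation is that, almost surely,
\[
|\widehat q(\xi)|\le C(1+|\xi|)^{-a}\qquad\text{for every } a<m_q/2,
\]
and that this bound, with its analogue for $f$, is all one needs to know in order to discard
multiple scattering. If $a>1$, each additional scattering event gains a fixed negative power of
$k$ and preserves this decay in the momentum transfer (Lemma~\ref{lem:key}). The proof of this
takes absolute values throughout, which is why geometry and independence play no role. What
remains is a variance computation for a single Gaussian field.

The individual tools are classical. Estimating the Lippmann--Schwinger equation in momentum
space with the weight $(1+|\xi-\eta|)^{-a}$, $a>1$, is an idea of Faddeev \cite{Faddeev}, and
Eskin and Ralston \cite{ER} used weighted norms of this kind for backscattering. Those works
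need H\"older norms to handle the singularity on the energy shell. We avoid the singularity by
truncating the fundamental solution, a device known from Vainikko's numerical method
\cite{Vainikko}. The variance computation follows the idea of \cite{LPS,CHL}, and the passage
from moments to uniform bounds is the usual net argument for random Fourier series; see
\cite{Kahane}.

Section~\ref{sec:direct} describes the random model and solves the direct problem.
Section~\ref{sec:asymp} gives the asymptotics of the Born series. Theorems~\ref{thm:source}
and~\ref{thm:potential} are deduced in Sections~\ref{sec:source} and~\ref{sec:potential}.

\section{Analysis of the direct problem}\label{sec:direct}

\subsection{Notation and auxiliary estimates}\label{subsec:prelim}

We write $\agl{\xi}=(1+|\xi|^2)^{1/2}$, denote the bilinear pairing of distributions by
$\agl{\cdot,\cdot}$, and set
$\widehat\rho(\xi)=(2\pi)^{-3/2}\agl{\rho,e^{-\ii x\cdot\xi}}$. The constants in $\lesssim$ and
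$O(\cdot)$ may depend on the exponents and, in statements about a fixed sample, on $\omega$.
They are independent of wave numbers, frequencies and directions. Throughout, $k,K\ge1$.

Let $\rho$ be a compactly supported distribution. Then $\widehat\rho$ is smooth, and
$\widehat\rho$ and $\nabla\widehat\rho$ grow at most polynomially. Put
$\Phi_k(x)=e^{\ii k|x|}/(4\pi|x|)$. Since an entire radiating solution of the Helmholtz
equation vanishes \cite[Chapter 2]{CK}, $\Phi_k*\rho$ is the only radiating solution of
$(-\Delta-k^2)v=\rho$. Its far-field pattern is
\begin{equation}\label{eq:farfield}
\frac1{4\pi}\agl{\rho,e^{-\ii k\hat x\cdot y}}=\sqrt{\pi/2}\;\widehat\rho(k\hat x).
\end{equation}

Fix an open ball $B$ containing the supports of $f$ and $q$. Choose
$\chi\in C_c^\infty([0,\infty))$ equal to $1$ on $[0,\operatorname{diam}B]$, and define
\[
G_k(x):=\chi(|x|)\Phi_k(x),\qquad g_k:=\widehat{G_k}.
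\]
If $\operatorname{supp}\rho\subset B$, then $G_k*\rho=\Phi_k*\rho$ in $B$.

\begin{lem}\label{lem:g}
We have $|g_k(\eta)|\lesssim (k+|\eta|)^{-1}\agl{k-|\eta|}^{-1}$.
\end{lem}

\begin{proof}
Let $J(\lambda)=\int_0^\infty\chi(t)e^{\ii\lambda t}\dif t$. One integration by parts gives
$|J(\lambda)|\lesssim\agl{\lambda}^{-1}$. Two give $|J'(\lambda)|\lesssim\agl{\lambda}^{-2}$,
because $t\chi(t)$ vanishes at $0$. With $r=|\eta|$, polar coordinates yield
\[
(2\pi)^{3/2}g_k(\eta)=\frac1r\int_0^\infty\chi(t)e^{\ii kt}\sin(rt)\dif t
=\frac{J(k+r)-J(k-r)}{2\ii r}.
\]
For $r\ge k/2$ the claim follows from the bound on $J$. For $r<k/2$ the bound on $J'$ gives
$|g_k(\eta)|\lesssim k^{-2}$, which is the claim in that range.
\end{proof}

For $a>1$ and a nonnegative function $\psi$, put
\[
P_k\psi(\xi):=\int_{\R^3}\agl{\xi-\eta}^{-a}\,|g_k(\eta)|\,\psi(\eta)\dif\eta .
\]
The next lemma is the key estimate of the paper.

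\begin{lem}\label{lem:key}
Let $0<\delta<\min\{1,a-1\}$. For all $\xi,\zeta\in\R^3$,
\begin{align}
P_k1(\xi)&\lesssim k^{-\delta},\label{eq:key1}\\
P_k\big[\agl{\cdot-\zeta}^{-a}\big](\xi)&\lesssim k^{-\delta}\agl{\xi-\zeta}^{-a}.\label{eq:key2}
\end{align}
\end{lem}

\begin{proof}
Choose $\sigma$ with $1+\delta<\sigma<\min\{2,a\}$. Let $\xi_r$ be a point of the sphere
$\{|\eta|=r\}$ nearest to $\xi$. On this sphere $|\xi_r-\eta|\le2|\xi-\eta|$. As $\sigma<2$,
\[
\int_{|\eta|=r}\agl{\xi-\eta}^{-a}\dif{S(\eta)}
\le2^\sigma\int_{|\eta|=r}|\xi_r-\eta|^{-\sigma}\dif{S(\eta)}=C_\sigma r^{2-\sigma}.
\]
Lemma~\ref{lem:g} now gives
\[
P_k1(\xi)\lesssim k^{1-\sigma}\int_0^{2k}\frac{\dif r}{\agl{k-r}}
+\int_{2k}^\infty r^{-\sigma}\dif r\lesssim k^{1-\sigma}\log(2k)\lesssim k^{-\delta}.
\]
Next, one of $\agl{\xi-\eta}$ and $\agl{\eta-\zeta}$ is at least $\agl{\xi-\zeta}/2$, so
\[
\agl{\xi-\eta}^{-a}\agl{\eta-\zeta}^{-a}
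\le2^a\agl{\xi-\zeta}^{-a}\big(\agl{\xi-\eta}^{-a}+\agl{\zeta-\eta}^{-a}\big).
\]
Integrating against $|g_k(\eta)|$ and using \eqref{eq:key1} at $\xi$ and at $\zeta$, we obtain
\eqref{eq:key2}.
\end{proof}

\subsection{The random model}

A centred generalized Gaussian field $h$ is a real or complex random distribution such that
the real and imaginary parts of the variables $\agl{h,\varphi}$ are jointly Gaussian with mean
zero. Its covariance operator $\mathfrak C$ is given by
$\agl{\mathfrak C\varphi,\psi}=\E[\agl{\overline h,\varphi}\agl{h,\psi}]$. The following model
is that of \cite{CHL,LLM}.

\begin{defn}\label{defn:migr}
The field $h$ is m.i.g.r.\ with rough order $-m$ and rough strength $\mu$ if it is almost
surely supported in a fixed bounded domain $D$, and
\[
\mathfrak C\varphi(x)=(2\pi)^{-3/2}\int e^{\ii x\cdot\xi}c(x,\xi)\widehat\varphi(\xi)\dif\xi,
\qquad \varphi\in\mathscr S(\R^3),
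\]
where
$|\partial_x^\beta\partial_\xi^\gamma c(x,\xi)|\le C_{\beta,\gamma}\agl{\xi}^{-m-|\gamma|}$
for all multi-indices $\beta,\gamma$, and $c(x,\xi)-\mu(x)|\xi|^{-m}$ is a symbol of order
$-m-1$ for $|\xi|\ge1$. Here $\mu\in C_c^\infty(D)$ and $\mu\ge0$.
\end{defn}

In what follows $h$ is such a field, with $m>0$. We use two standard facts about Gaussian
variables. The first is Wick's formula \cite[Chapter 1]{Janson}: for centred, jointly Gaussian
complex variables,
\[
\E[V_1V_2V_3V_4]=\E[V_1V_2]\,\E[V_3V_4]+\E[V_1V_3]\,\E[V_2V_4]+\E[V_1V_4]\,\E[V_2V_3].
\]
For the second, let $\mathcal P_2$ be the closure in $L^2(\Omega)$ of the polynomials of degree
at most two in the variables $\agl{h,\varphi}$ and their conjugates. Then
\cite[Theorem 5.10]{Janson}
\begin{equation}\label{eq:moments}
\|Y\|_{L^p(\Omega)}\le C_p\|Y\|_{L^2(\Omega)},\qquad Y\in\mathcal P_2,\quad 2\le p<\infty .
\end{equation}

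\begin{lem}\label{lem:cov}
The function $\Gamma(\xi,\eta):=\E\big[\overline{\widehat h(\xi)}\,\widehat h(\eta)\big]$ is
continuous, and
\begin{gather}
|\Gamma(\xi,\eta)|\lesssim\agl{\xi}^{-m}\agl{\xi-\eta}^{-2},\label{eq:cov1}\\
\Gamma(\xi,\eta)=(2\pi)^{-3/2}|\xi|^{-m}\,\widehat\mu(\eta-\xi)+O(|\xi|^{-m-1}),
\qquad|\xi|\ge1.\label{eq:cov2}
\end{gather}
\end{lem}

\begin{proof}
The function $\mathfrak C\varphi$ is supported in $\overline D$ and depends only on the values
of $\varphi$ near $\overline D$. Take $\varphi(y)=\chi(|y|/R)e^{\ii y\cdot\xi}$ and let
$R\to\infty$. Then $\mathfrak C\varphi(x)$ is independent of $R$ for large $R$ and tends to
$e^{\ii x\cdot\xi}c(x,\xi)$. Hence $c(\cdot,\xi)$ is supported in $\overline D$, and
\[
\Gamma(\xi,\eta)=(2\pi)^{-3}\int e^{-\ii x\cdot(\eta-\xi)}c(x,\xi)\dif x .
\]
This is continuous. Two integrations by parts in $x$ give \eqref{eq:cov1}, and inserting the
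principal symbol gives \eqref{eq:cov2}.
\end{proof}

The following lemma turns second moments into uniform almost sure bounds. We shall use it
twice.

\begin{lem}\label{lem:net}
Let $U\subset\R^N$ and $\beta>0$, and let $Y(z)\in\mathcal P_2$, $z\in U$, satisfy
$\|Y(z)\|_{L^2(\Omega)}\le C\agl{z}^{-\beta}$. Suppose that almost surely there is
$R=R(\omega)>0$ such that
\begin{equation}\label{eq:lip}
|Y(z)-Y(z')|\le R\agl{z}^R|z-z'|\qquad\text{for } z,z'\in U,\ |z-z'|\le1 .
\end{equation}
Then, almost surely, $\sup_{z\in U}\agl{z}^{\beta-\epsilon}|Y(z)|<\infty$ for every
$\epsilon>0$.
\end{lem}

\begin{proof}
For integers $L,n\ge1$, let $\Lambda_{L,n}$ be a maximal $n^{-L}$-separated subset of
$U_n:=\{z\in U: n\le\agl{z}<n+1\}$. It has $O(n^{N(L+1)})$ points. By \eqref{eq:moments} and
Markov's inequality,
\[
\mathbb P\big(|Y(z)|>n^{-\beta+1/L}\text{ for some }z\in\Lambda_{L,n}\big)
\lesssim n^{N(L+1)-p/L},
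\]
which is summable in $n$ for large $p$. By the Borel--Cantelli lemma and \eqref{eq:lip}, almost
surely we have, for every $L$ and all sufficiently large $n$,
\[
\sup_{U_n}|Y|\le n^{-\beta+1/L}+R(n+1)^Rn^{-L}.
\]
Take $L\ge\max\{1/\epsilon,R+\beta\}$. On the finitely many remaining sets $U_n$, the function
$Y$ is bounded by \eqref{eq:lip}.
\end{proof}

Apply Lemma~\ref{lem:net} to $Y=\widehat h$ on $U=\R^3$, with $\beta=m/2$. The moment bound is
\eqref{eq:cov1}, and \eqref{eq:lip} holds because $h$ has compact support. We conclude that,
almost surely, for every $\epsilon>0$,
\begin{equation}\label{eq:decay}
|\widehat h(\xi)|\lesssim\agl{\xi}^{-m/2+\epsilon},\qquad\xi\in\R^3 .
\end{equation}

\subsection{Well-posedness of the direct problem}

This subsection is deterministic. We assume only that $f$ and $q$ are distributions with
compact support in $B$ and that
\begin{equation}\label{eq:hyp}
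|\widehat q(\xi)|\lesssim\agl{\xi}^{-a},\qquad|\widehat f(\xi)|\lesssim\agl{\xi}^{-b},
\qquad a>1+\delta,\quad b\ge0,\quad 0<\delta<1 .
\end{equation}

Fix $s$ with $\max\{0,3/2-a\}<s<1/2$. Then $q\in H^{-s}(\R^3)$, so for
$w\in H^s_{loc}(\R^3)$ the product $qw$ is defined by $\agl{qw,\varphi}=\agl{q,w\varphi}$. It is
supported in $\operatorname{supp}q$ and depends only on $w|_B$. For $w\in H^s(\R^3)$,
Parseval's identity gives
\begin{equation}\label{eq:product}
\widehat{qw}=(2\pi)^{-3/2}\,\widehat q*\widehat w .
\end{equation}
This function is bounded, by the Cauchy--Schwarz inequality, since
$\agl{\xi-\eta}^{-a}\agl{\eta}^{-s}\le\agl{\xi-\eta}^{-a-s}+\agl{\eta}^{-a-s}$ and $a+s>3/2$.

Define
\[
\phi(\xi):=\widehat f(\xi)-\alpha\widehat q(\xi-kd),\qquad A_k\psi:=\widehat q*(g_k\psi).
\]
Then $\phi$ is bounded and $|A_k\psi|\lesssim P_k|\psi|$.

\begin{thm}\label{thm:direct}
Assume \eqref{eq:hyp}. There is $k_0$ such that, for all $k\ge k_0$, $d\in\Sph$ and
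$\alpha\in\{0,1\}$, the system \eqref{eq:system} has exactly one solution
$u\in H^s_{loc}(\R^3)$. Its far-field pattern is given by the Born series
\begin{equation}\label{eq:born}
\sqrt{2/\pi}\;u^\infty(\hat x,k,d)=\sum_{j\ge0}\big((-A_k)^j\phi\big)(k\hat x).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eq:key1}, for large $k$ the operator $A_k$ has norm at most $1/2$ on the space of
bounded Borel functions with the supremum norm. Thus the equation
\begin{equation}\label{eq:LS}
\psi=\phi-A_k\psi
\end{equation}
has exactly one bounded solution, namely $\sum_{j\ge0}(-A_k)^j\phi$.

For any bounded $\psi$, define $w_\psi$ by $\widehat w_\psi=(2\pi)^{3/2}g_k\psi$.
Lemma~\ref{lem:g} gives $|\widehat w_\psi(\xi)|\le C_k\agl{\xi}^{-2}$, so
$w_\psi\in H^s(\R^3)$ because $s<1/2$. By \eqref{eq:product}, the distribution
\[
\rho_\psi:=f-q\,(\alpha e^{\ii kx\cdot d}+w_\psi)\qquad\text{satisfies}\qquad
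\widehat\rho_\psi=\phi-A_k\psi .
\]

Suppose that $u$ solves \eqref{eq:system}, and put $\rho=f-qu$. Then $u^{sc}=\Phi_k*\rho$.
The function $\psi:=\widehat\rho$ is bounded, as we see from \eqref{eq:product} after cutting
off $u$ outside $B$. In $B$ we have $u^{sc}=G_k*\rho=w_\psi$. Hence $\rho=\rho_\psi$, which
says that $\psi$ solves \eqref{eq:LS}. This proves uniqueness and, by \eqref{eq:farfield},
formula \eqref{eq:born}.

Conversely, let $\psi$ solve \eqref{eq:LS}, and put $u^{sc}:=\Phi_k*\rho_\psi$. As
$\widehat\rho_\psi=\psi$, we have $u^{sc}=G_k*\rho_\psi=w_\psi$ in $B$. Outside
$\operatorname{supp}\rho_\psi\subset B$ the function $u^{sc}$ is smooth. So
$u:=\alpha e^{\ii kx\cdot d}+u^{sc}$ lies in $H^s_{loc}(\R^3)$ and
$(-\Delta-k^2)u=\rho_\psi=f-qu$.
\end{proof}

\begin{rem}
If $m_q>2$ and $m_f>0$, then \eqref{eq:decay} shows that almost every sample satisfies
\eqref{eq:hyp} for all $a\in(1,m_q/2)$ and $b\in[0,m_f/2)$, with any
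$\delta\in(0,\min\{1,a-1\})$. Theorem~\ref{thm:direct} therefore applies whenever
$\max\{0,(3-m_q)/2\}<s<1/2$. This is the range of $s$ used in \cite{LLM}, and the product $qu$
is defined there in the same way, so the two notions of solution agree. The series
\eqref{eq:born} does not involve $a$, $b$, $\delta$ or $s$.
\end{rem}

\section{Asymptotic analysis of the Born series}\label{sec:asymp}

\subsection{Asymptotics of the high-order terms}

All terms with $j\ge1$ in \eqref{eq:born} are estimated together, again deterministically.

\begin{lem}\label{lem:high}
Assume \eqref{eq:hyp} and $b\le a+2-\delta$. For large $k$ and all $\hat x,d\in\Sph$,
\[
\Big|\sqrt{2/\pi}\;u^\infty(\hat x,k,d)-\widehat f(k\hat x)+\alpha\widehat q(k\hat x-kd)\Big|
\lesssim k^{-b-\delta}+\alpha k^{-\delta}\agl{k\hat x-kd}^{-a}.
\]
\end{lem}

\begin{proof}
By Tonelli's theorem, \eqref{eq:key2} gives $P_k^2\psi\lesssim k^{-\delta}P_k\psi$ for all
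$\psi\ge0$. Hence $|A_k^j\phi|\le C(Ck^{-\delta})^{j-1}P_k|\phi|$ for $j\ge1$, with $C$
independent of $j$. Summing in \eqref{eq:born}, we bound the left-hand side, for large $k$, by a
constant times
\[
P_k\big[\agl{\cdot}^{-b}\big](k\hat x)+\alpha P_k\big[\agl{\cdot-kd}^{-a}\big](k\hat x).
\]
The second term is estimated by \eqref{eq:key2}. In the first, the region $|\eta|>k/2$
contributes $O(k^{-b-\delta})$ by \eqref{eq:key1}. For $|\eta|\le k/2$ we have
$\agl{k\hat x-\eta}^{-a}|g_k(\eta)|\lesssim k^{-a-2}$ by Lemma~\ref{lem:g}. Put
$\nu=a+2-\delta$, so that $\nu>3$ and $\nu\ge b$. This region then contributes at most a
constant times
\[
k^{-a-2}\int_{|\eta|\le k/2}\agl{\eta}^{-b}\dif\eta
\lesssim k^{-a-2+\nu-b}\int_{\R^3}\agl{\eta}^{-\nu}\dif\eta\lesssim k^{-b-\delta}.\qedhere
\]
\end{proof}

\subsection{Asymptotics of the leading term}

For an m.i.g.r.\ field $h$ of rough order $-m<0$ and rough strength $\mu$, set
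\[
I_h(K,\theta,\tau):=\frac{(2\pi)^{3/2}}{K}\int_K^{2K}
k^m\,\overline{\widehat h(k\theta)}\,\widehat h\big((k+\tau)\theta\big)\dif k .
\]

\begin{lem}\label{lem:ergodic}
Almost surely, for every $\epsilon>0$,
\[
|I_h(K,\theta,\tau)-\widehat\mu(\tau\theta)|\lesssim K^{-1/2+\epsilon}
\]
on the set $U:=\{(K,\theta,\tau):K\ge1,\ \theta\in\Sph,\ 0\le\tau\le K\}\subset\R^5$.
\end{lem}

\begin{proof}
Fix a point of $U$. By \eqref{eq:cov2}, $\E I_h=\widehat\mu(\tau\theta)+O(K^{-1})$.

To estimate the variance, put $X_k=k^{m/2}\widehat h(k\theta)$ and
$Z_k=k^{m/2}\widehat h((k+\tau)\theta)$. All integrals in $k$ and $l$ below are over $[K,2K]$.
In this range \eqref{eq:cov1} gives
\[
|\E[\overline{X_k}X_l]|+|\E[\overline{Z_k}Z_l]|\lesssim\agl{k-l}^{-2}.
\]
For $V\in L^2(\Omega)$ let $v(l)=\E[VX_l]$. By the Cauchy--Schwarz and Young inequalities,
\[
\|v\|_{L^2}^2=\E\Big[V\int\overline{v(l)}X_l\dif l\Big]
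\lesssim\|V\|_{L^2(\Omega)}\Big(\iint\frac{|v(k)||v(l)|}{\agl{k-l}^2}\dif l\dif k\Big)^{1/2}
\lesssim\|V\|_{L^2(\Omega)}\|v\|_{L^2}.
\]
The same argument applies to $Z$, and so
\begin{equation}\label{eq:bessel}
\int\big(|\E[VX_l]|^2+|\E[VZ_l]|^2\big)\dif l\lesssim\E|V|^2 .
\end{equation}
Wick's formula gives
\[
\E|I_h-\E I_h|^2=\frac{(2\pi)^3}{K^2}\iint
\Big(\E[\overline{X_k}X_l]\,\E[Z_k\overline{Z_l}]
+\E[\overline{X_k}\,\overline{Z_l}]\,\E[Z_kX_l]\Big)\dif l\dif k .
\]
Since $\E|X_k|^2+\E|Z_k|^2\lesssim1$, \eqref{eq:bessel} shows that each of the four
expectations is bounded in $L^2(\mathrm dl)$, uniformly in $k$. The double integral is therefore
$O(K)$. Thus $Y:=I_h-\widehat\mu(\tau\theta)$ satisfies $\|Y\|_{L^2(\Omega)}\lesssim K^{-1/2}$.

It remains to apply Lemma~\ref{lem:net} with $\beta=1/2$, noting that $\agl{z}$ is comparable to
$K$ for $z=(K,\theta,\tau)\in U$. By Lemma~\ref{lem:cov} and \eqref{eq:moments},
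$\xi\mapsto\widehat h(\xi)$ is continuous into $L^4(\Omega)$. The Riemann sums for $I_h$ thus
converge in $L^2(\Omega)$, and $Y\in\mathcal P_2$. Finally, the expression
\[
Y=(2\pi)^{3/2}\int_1^2(tK)^m\,\overline{\widehat h(tK\theta)}\,
\widehat h\big((tK+\tau)\theta\big)\dif t-\widehat\mu(\tau\theta)
\]
makes sense on the convex hull of $U$, and almost surely its gradient grows at most
polynomially there. This gives \eqref{eq:lip}.
\end{proof}

\begin{rem}
The definition in \cite{LLM} also admits a mean in $C_c^\infty$. Such a mean adds a rapidly
decreasing function to $\widehat h$, which affects neither \eqref{eq:decay} nor
Lemma~\ref{lem:ergodic}. These are the only probabilistic facts used below, so both theorems
remain valid for such fields.
\end{rem}

\section{Recovery of the source}\label{sec:source}

In this section and the next we fix a sample for which \eqref{eq:decay} and
Lemma~\ref{lem:ergodic} hold for both $h=f$ and $h=q$. Such samples have probability one,
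whatever the joint law of $f$ and $q$.

\begin{proof}[Proof of Theorem~\ref{thm:source}]
Choose
\[
0<\delta<\min\Big\{1,\ \frac{m_q-2}2,\ \frac{m_q+4-m_f}2\Big\},\qquad
a=\frac{m_q}2-\epsilon,\qquad b=\frac{m_f}2-\epsilon,
\]
where $\epsilon\in(0,\delta/2)$ is so small that $a>1+\delta$ and $b\ge0$. Then \eqref{eq:hyp}
holds and $b\le a+2-\delta$. Lemma~\ref{lem:high} with $\alpha=0$ gives
\[
\sqrt{2/\pi}\;u^\infty(\hat x,k)=\widehat f(k\hat x)+O(k^{-b-\delta}),
\qquad\text{where}\quad\widehat f(k\hat x)=O(k^{-b}).
\]
Use this at $k$ and at $k+\tau$, and note that $m_f-2b=2\epsilon$ and
$4\sqrt{2\pi}\cdot\pi/2=(2\pi)^{3/2}$. We get
\[
\frac{4\sqrt{2\pi}}K\int_K^{2K}k^{m_f}\,\overline{u^\infty(\hat x,k)}\,
u^\infty(\hat x,k+\tau)\dif k=I_f(K,\hat x,\tau)+O(K^{2\epsilon-\delta}).
\]
By Lemma~\ref{lem:ergodic}, the right-hand side tends to $\widehat\mu_f(\tau\hat x)$ for every
$\hat x$ and $\tau$. This proves \eqref{eq:rec-f}, and Fourier inversion gives $\mu_f$.
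\end{proof}

\section{Recovery of the potential}\label{sec:potential}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
Choose
\[
0<\delta<\min\Big\{1,\ \frac{m_q-2}2,\ \frac{m_f-m_q}2\Big\},\qquad
a=\frac{m_q}2-\epsilon,\qquad b=a+\delta,
\]
where $\epsilon\in(0,\delta/2)$ is so small that $a>1+\delta$. Since $b<m_f/2$, condition
\eqref{eq:hyp} holds, and $b\le a+2-\delta$ because $\delta<1$. In particular
$\widehat f(k\hat x)=O(k^{-a-\delta})$. Lemma~\ref{lem:high} with $\alpha=1$ and $d=-\hat x$
gives
\[
\sqrt{2/\pi}\;u^\infty(\hat x,k,-\hat x)=-\widehat q(2k\hat x)+O(k^{-a-\delta}),
\qquad\text{where}\quad\widehat q(2k\hat x)=O(k^{-a}).
\]
Use this at $k$ and at $k+\tau/2$, and take $2k$ as the variable of integration. We get
\[
\frac{4\sqrt{2\pi}}K\int_K^{2K}(2k)^{m_q}\,\overline{u^\infty(\hat x,k,-\hat x)}\,
u^\infty(\hat x,k+\tfrac\tau2,-\hat x)\dif k=I_q(2K,\hat x,\tau)+O(K^{2\epsilon-\delta}).
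\]
By Lemma~\ref{lem:ergodic}, the right-hand side tends to $\widehat\mu_q(\tau\hat x)$ for every
$\hat x$ and $\tau$. This proves \eqref{eq:rec-q}, and Fourier inversion gives $\mu_q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHL} P.~Caro, T.~Helin and M.~Lassas,
\emph{Inverse scattering for a random potential},
Anal. Appl. \textbf{17} (2019), 513--567; arXiv:1605.08710.

\bibitem{CK} D.~Colton and R.~Kress,
\emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 3rd ed., Springer, New York, 2013.

\bibitem{ER} G.~Eskin and J.~Ralston,
\emph{The inverse backscattering problem in three dimensions},
Comm. Math. Phys. \textbf{124} (1989), 169--215.

\bibitem{Faddeev} L.~D.~Faddeev,
\emph{Mathematical Aspects of the Three-Body Problem in the Quantum Scattering Theory},
Israel Program for Scientific Translations, Jerusalem, 1965.

\bibitem{Janson} S.~Janson,
\emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

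\bibitem{Kahane} J.-P.~Kahane,
\emph{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem{LPS} M.~Lassas, L.~P\"aiv\"arinta and E.~Saksman,
\emph{Inverse scattering problem for a two dimensional random potential},
Comm. Math. Phys. \textbf{279} (2008), 669--703.

\bibitem{LHL} Jianliang Li, T.~Helin and P.~Li,
\emph{Inverse random source problems for time-harmonic acoustic and elastic waves},
arXiv:1811.12478.

\bibitem{LLWelastic} Jianliang Li, P.~Li and X.~Wang,
\emph{Inverse random potential scattering for elastic waves}, arXiv:2102.07062.

\bibitem{LLWsource} Jianliang Li, P.~Li and X.~Wang,
\emph{Inverse source problems for the stochastic wave equations: far-field patterns},
arXiv:2112.12918.

\bibitem{LLWY} Jianliang Li, P.~Li, X.~Wang and G.~Yang,
\emph{Inverse random potential scattering for the polyharmonic wave equation using far-field
patterns}, arXiv:2407.15681.

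\bibitem{LLM} Jingzhi Li, H.~Liu and S.~Ma,
\emph{Determining a random Schr\"odinger operator: both potential and source are random},
Comm. Math. Phys. \textbf{381} (2021), 527--556; arXiv:1906.01240.

\bibitem{LM} H.~Liu and S.~Ma,
\emph{Inverse problem for a random Schr\"odinger equation with unknown source and potential},
arXiv:2005.04984.

\bibitem{Ma} S.~Ma,
\emph{On recent progress of single-realization recoveries of random Schr\"odinger systems},
arXiv:2005.10670.

\bibitem{Vainikko} G.~Vainikko,
\emph{Fast solvers of the Lippmann--Schwinger equation},
in: Direct and Inverse Problems of Mathematical Physics, Kluwer, Dordrecht, 2000, 423--440.

\bibitem{WXZ} T.~Wang, X.~Xu and Y.~Zhao,
\emph{Stability for the inverse random potential scattering problem}, arXiv:2512.21814.

\end{thebibliography}

\end{document}
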